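# Projective and polynomial hulls by curves with whole boundary near the set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drinovec Drnovšek and Forstnerič described the projective hull of a connected compact set $K\subset\mathbb P^n$ by analytic discs whose whole boundary is close to $K$. We remove connectedness by using planar domains, and we obtain the description inside any projective manifold containing $K$. Their theorem on polynomial hulls of circular sets extends to a compact connected linear group exactly when the group has no nonconstant invariant polynomial. Both results follow from a structure theorem that needs no symmetry: the union of all bordered curves with boundary in an open set is pseudoconvex, and the union of all discs with boundary in a domain is the projection of a pseudoconvex Riemann domain.

## 1. Introduction

A *curve* in $M$ is a map $f:\Sigma\to M$, holomorphic near $\Sigma$, where $\Sigma$ is a compact, connected, smoothly bounded domain in an open Riemann surface. It is *planar* if $\Sigma\subset\mathbb C$, and a *disc* if $\Sigma=\overline{\mathbb D}$. Put $\mathbb T=\partial\mathbb D$. For an open set $\Omega\subset M$, let
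$$D(\Omega)\subset P(\Omega)\subset R(\Omega)$$
be the unions of the images of all discs, all planar curves, and all curves with $f(\partial\Sigma)\subset\Omega$. Constant discs are allowed. So each point of these sets is the image of an interior point under a curve of the corresponding class.

For a nonempty compact set $K\subset\mathbb P^n$, let $S_K\subset\mathbb C^{n+1}$ be the set of unit vectors over $K$. Let $C_K(x)\le\infty$ be the least $C$ such that $|Q(z)|\le C^d\max_{S_K}|Q|$ for unit vectors $z$ over $x$ and all homogeneous polynomials $Q$ of any degree $d\geq1$. The *projective hull* of $K$ is $\{C_K<\infty\}$. The polynomial hull $\widehat{S_K}$ meets the line over $x$ in the closed disc of radius $1/C_K(x)$ [HL, Proposition 5.2].

### Previous results

Poletsky [Pol] described polynomial hulls by discs with *most* of their boundary near $K$. The best results I know concerning the *whole* boundary are the following.

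* Drinovec Drnovšek and Forstnerič [DF1, Theorem 5.1], using [LS1], treated **connected** $K\subset\mathbb P^n$. They proved that $p\ne0$ lies in $\widehat{S_K}$ if and only if it is the centre of discs in $\mathbb C^{n+1}\setminus\{0\}$ with boundary arbitrarily close to $S_K$. They described polynomial hulls of **connected circular** sets in the same way, and asked whether circularity is needed.
* Porten [Por] showed that the description fails for some connected noncircular sets.
* Magnússon [M] gave disc formulas for $C_K$ when $K\subset\mathbb P^n$ is connected, and for weighted extremal functions of connected open subsets of $\mathbb P^n$.
* Lárusson and Poletsky [LP] gave a disc formula for largest plurisubharmonic (psh) subextensions under homotopy hypotheses. They showed that it fails in general.

For disconnected sets, the descriptions in [DF1, §3] and [LS2] control the boundary only outside a set of small or zero measure. On other varieties, the envelopes in [DF2] and [LSWZ] involve discs with unconstrained boundary.

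### New results

Let $\omega$ be the Fubini–Study form, which pulls back to $\frac i\pi\partial\bar\partial\log|z|$. For an interior point $a\in\Sigma$, let $g_a\ge0$ be the Green function and $\mu_a$ the harmonic measure. For a curve $f$ in $\mathbb P^n$, put
$$T(f,a)=\int_\Sigma g_a\,f^*\omega .$$
A projective manifold is *rationally connected* if any two points lie on a rational curve.

**Theorem A.** *Let $X\subset\mathbb P^n$ be a connected projective manifold of positive dimension, with affine cone $\widetilde X\subset\mathbb C^{n+1}$. Let $K\subset X$ be any nonempty compact set. Let $\mathcal C$ be one of the following classes:*

1. *all curves;*
2. *planar curves, if $X$ is rationally connected;*
3. *discs, if $X$ is rationally connected and $K$ is connected.*

*(a) A point $p$ lies in $\widehat{S_K}$ if and only if, for every $\varepsilon>0$, it lies on a curve $F:\Sigma\to\widetilde X$ of class $\mathcal C$ with $\max_{\partial\Sigma}\operatorname{dist}(F,S_K)<\varepsilon$. If $X=\mathbb P^n$ and $p\neq0$, then $F$ can be chosen to omit $0$.*

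*(b) For $x\in X$,*
$$\log C_K(x)=\sup_{V}\ \inf\{T(f,a):\ f:\Sigma\to X\text{ of class }\mathcal C,\ f(a)=x,\ f(\partial\Sigma)\subset V\},$$
*where $V$ runs over the neighbourhoods of $K$ in $X$.*

The theorems of [DF1] and [M] on connected sets are case 3 with $X=\mathbb P^n$. Case 2 with $X=\mathbb P^n$ covers every compact subset of $\mathbb P^n$. The extra hypotheses in cases 2 and 3 cannot be dropped (Remark 5.2).

**Theorem B.** *Let $n\ge2$ and let $G\subset U(n)$ be a compact connected group. With $\Omega$ running over the open neighbourhoods of $K$ in $\mathbb C^n$, the following are equivalent.*

1. *Every $G$-invariant holomorphic polynomial is constant.*
2. *$\widehat K=\bigcap D(\Omega)$ for every connected $G$-invariant compact set $K$.*
3. *$\widehat K=\bigcap P(\Omega)$ for every $G$-invariant compact set $K$.*
4. *$\widehat K=\bigcap R(\Omega)$ for every connected $G$-invariant compact set $K$.*

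For example, a circle action satisfies these conditions exactly when its weights are all positive or all negative. Statement 2 for the weights $(1,\dots,1)$ is [DF1, Theorem 5.3].

Call a connected complex manifold $M$ *admissible* if there is a holomorphic affine bundle $\nu:Z\to M$, with fibre $\mathbb C^k$ and $k\ge0$, such that $Z$ is an open subset of a Stein manifold. Every domain in a Stein manifold is admissible.

A *Riemann domain* $\rho:W\to M$ is a local biholomorphism from a Hausdorff manifold; open subsets of $M$ are examples. We call it *pseudoconvex* if it has the following Hartogs property. For every holomorphic map $f:\overline{\mathbb D}{}^2\to M$, every lift to $W$ of the restriction of $f$ to $(\overline{\mathbb D}\times\{0\})\cup(\mathbb T\times\overline{\mathbb D})$ extends to a lift of $f$. Lifts are always continuous.

**Theorem C.** *Let $\Omega$ be a nonempty open subset of an admissible manifold $M$.*

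*(a) The sets $P(\Omega)$ and $R(\Omega)$ are open and pseudoconvex.*

*(b) If $\Omega$ is connected, there is a connected pseudoconvex Riemann domain $\rho:E\to M$, with a section over $\Omega$, such that $\rho(E)=D(\Omega)$. For every disc $f$ in $M$, every lift of $f|_{\mathbb T}$ to $E$ extends to a lift of $f$. Continuous group actions by automorphisms of $M$ preserving $\Omega$ lift to $E$.*

We allow psh functions to be identically $-\infty$.

**Corollary D.** *(a) In Theorem C, let $\varphi:\Omega\to[-\infty,\infty)$ be upper semicontinuous. The largest psh function on $P(\Omega)$ that is at most $\varphi$ on $\Omega$ is*
$$x\mapsto\inf\Big\{\int\varphi\circ f\,d\mu_a:\ f\text{ planar},\ f(a)=x,\ f(\partial\Sigma)\subset\Omega\Big\}.$$

*(b) Let $X$ and $\mathcal C$ be as in Theorem A, with a nonempty open set $V\subset X$ in place of $K$. Let $\varphi:V\to[-\infty,\infty)$ be upper semicontinuous. The largest $\omega$-psh function on $X$ that is at most $\varphi$ on $V$ is*
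$$x\mapsto\inf\Big\{T(f,a)+\int\varphi\circ f\,d\mu_a:\ f:\Sigma\to X\text{ of class }\mathcal C,\ f(a)=x,\ f(\partial\Sigma)\subset V\Big\}.$$

Thus the formula of [LP] holds without homotopy hypotheses once planar curves are allowed. Part (b) extends the main formula of [M].

**Borrowed ideas.** The substitution of a high power $z^N$ is the device used in Poletsky's theory [Pol]. Attaching arcs to discs, and forming spaces of equivalence classes of discs, appear in [J], [LP] and [DP]. Jöricke [J] obtains the envelope of holomorphy from discs that can be deformed to constants, whereas Theorem C concerns all discs. The affine bundle is Jouanolou's trick. The use of logarithms as an obstruction in §6 goes back to Stolzenberg [St].

## 2. Preliminaries

Fix a complete Riemannian metric on $M$. By the embedding and tubular neighbourhood theorems for Stein manifolds [F], $Z$ is a holomorphic retract of an open set $O\subset\mathbb C^m$. Let $q:O\to M$ be the retraction followed by $\nu$. We use three facts about lifts to $Z$.

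* **(L1)** An affine bundle over an open Riemann surface is holomorphically trivial. So every curve lifts holomorphically to $Z$, through any prescribed point above it. By Mergelyan's theorem, a continuous lift of a disc over a proper closed arc of $\mathbb T$ can be approximated uniformly on that arc by holomorphic lifts of the disc.
* **(L2)** For a continuous map from a compact metric space to $M$, a lift over a closed subset extends to a lift of the whole map.
* **(L3)** Let $A\subset Z$ be compact and $\varepsilon>0$. There is $\delta>0$ such that, for every path $\gamma$ in $A$, every path uniformly $\delta$-close to $\nu\circ\gamma$ has a lift $\varepsilon$-close to $\gamma$.

Facts (L2) and (L3) follow from local trivializations and partitions of unity, since the fibres are affine.

We also use two standard facts about a Riemann domain $\rho:W\to M$.

* *Uniqueness:* a lift of a map from a connected space is determined by one value.
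* *Stability:* for compact $A\subset W$ there is $\varepsilon>0$ such that through every $e\in A$ there is a section over the $\varepsilon$-ball about $\rho(e)$. Hence, if $g$ takes values in $A$, all maps uniformly close to $\rho\circ g$ have lifts close to $g$, depending continuously on the map. The required closeness depends only on $A$.

**Lemma 2.1.** *Let $\rho:W\to M$ be pseudoconvex, let $\pi:L\to B$ be a holomorphic line bundle, and let $j:L\to M$ be holomorphic. Suppose that the restriction of $j$ to the zero section has a lift $\sigma:B\to W$. Let $\Lambda$ be the set of $v\in L$ for which the disc $w\mapsto j(wv)$ has a lift with centre $\sigma(\pi v)$. Then $\Lambda=\{\ell<0\}$ for a psh function $\ell$ on $L$ satisfying $\ell(tv)=\ell(v)+\log|t|$.*

*Proof.* The set $\Lambda$ is fibrewise balanced, contains the zero section, and is open by stability. So the logarithm $\ell$ of its Minkowski functional is upper semicontinuous.

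Let $v$ be a disc in $L$, and let $Q$ be a polynomial with $\ell\circ v<\operatorname{Re}Q$ on $\mathbb T$. The map
$$(\zeta,w)\mapsto j\big(we^{-Q(\zeta)}v(\zeta)\big)$$
has a lift on $(\overline{\mathbb D}\times\{0\})\cup(\mathbb T\times\overline{\mathbb D})$ that equals $\sigma(\pi v(\zeta))$ for $w=0$. This lift extends to the bidisc, so $\ell\circ v<\operatorname{Re}Q$ on $\overline{\mathbb D}$. Hence $\ell$ is psh. ∎

Suppose $M=\mathbb C^n$ and $W$ is connected and pseudoconvex. Apply the lemma to $L=W\times\mathbb C$ and $j(e,t)=\rho(e)+t\xi$, for each unit vector $\xi$. Taking the supremum over $\xi$ shows that minus the logarithm of the boundary distance of $W$ is psh. By Oka's theorem, **$W$ is then Stein**.

## 3. Curves: proof of Theorem C(a)

Let $U=R(\Omega)$ or $U=P(\Omega)$. In the second case, all curves in this section are planar.

**Proposition 3.1.** *The set $U$ is open. Let $\widehat S$ be a compact connected Riemann surface, equal to $\mathbb P^1$ in the planar case, and let $\Delta\subset\widehat S$ be an open coordinate disc. If $h:\widehat S\to M$ is continuous, holomorphic near $\widehat S\setminus\Delta$, and $h(\overline\Delta)\subset U$, then $h(\widehat S)\subset U$.*

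*Proof.* Let $U'\subset O$ be the corresponding set for $q^{-1}(\Omega)$. By (L1), $U'\cap Z=\nu^{-1}(U)$. By (L1) and (L2), $h$ has a lift to $Z$ that is holomorphic near $\widehat S\setminus\Delta$. So we may assume that $M$ is an open subset of $\mathbb C^m$.

**Step 1: good balls.** For $x\in U$, choose a curve $g:\Sigma\to M$ with boundary in $\Omega$ and an interior point $a$ with $g(a)=x$. There is $\delta>0$ such that $g+v$ is a curve in $M$ with boundary in $\Omega$ whenever $|v|<2\delta$. Call $B(x,\delta)$ a *good ball*. It lies in $U$, so $U$ is open.

**Step 2: removing a boundary circle.** We prove the following claim.

> Let $k:S\to M$ be a curve, $b$ an interior point, and $C$ a boundary circle with $k(C)$ in a good ball. Then there is a curve $k':S'\to M$ taking the value $k(b)$ at an interior point. Its boundary consists of circles mapped into $\Omega$ and of the circles of $\partial S\setminus C$, on which $k'$ is as close to $k$ as we wish.

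Let $x,\delta,g,\Sigma,a$ be the data of the good ball. Choose a thin open inner collar $V_2$ of $C$ that misses $b$ and is mapped by $k$ into $B(x,\delta)$. It has a conformal coordinate $z$ onto an annulus $r_0<|z|<r_1$, with $r_0<1<r_1$ and with $C$ at the outer end.

Enlarge $S\setminus C$ slightly across its remaining boundary circles, to an open Riemann surface $V$ on which $k$ is holomorphic. Fix $r_0<r'<r<1$ and put $V_1=V\setminus\{|z|\ge r\}$. Then $V=V_1\cup V_2$ and $V_1\cap V_2=\{r_0<|z|<r\}$.

By the Weierstrass theorem, choose a function $u$, holomorphic near $\Sigma$, whose only zero is a simple zero at $a$. In the planar case take $u(\zeta)=\zeta-a$. Put
$$A_N=\{(z,\zeta)\in\mathbb C\times\Sigma:\ z^N=u(\zeta),\ |z|>r_0\}.$$
For large $N$, this is a connected unbranched cover of $\Sigma$ minus a small disc, and $|z|\le(\max_\Sigma|u|)^{1/N}<r_1$ on it. Also, $u$ maps $\{|u|<r^N\}$ biholomorphically onto the disc of radius $r^N$. So $z$ identifies $A_N\cap\{|z|<r\}$ with $V_1\cap V_2$.

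Glue $A_N$ to $S\cap V_1$ along this annulus. The result is a compact connected bordered surface $S'$. Its boundary consists of $\partial S\setminus C$ and circles lying over $\partial\Sigma$. In the planar case $z$ is injective on $A_N$, so $S'$ embeds in $V$ and is planar.

On $V_1\cap V_2$, the maps $e_N(z)=g(u^{-1}(z^N))-x$ tend uniformly to $0$. Since $H^1(V,\mathcal O)=0$, the difference map
$$\mathcal O(V_1)\times\mathcal O(V_2)\to\mathcal O(V_1\cap V_2)$$
is onto. By the open mapping theorem, $e_N=\alpha_N-\beta_N$, where $\alpha_N\in\mathcal O(V_1)^m$ and $\beta_N\in\mathcal O(V_2)^m$ tend to $0$ locally uniformly. Subtracting $\alpha_N(b)$ from both, we may assume $\alpha_N(b)=0$. Define
$$k'=k+\alpha_N\ \text{ on }S\cap V_1,\qquad k'(z,\zeta)=g(\zeta)+\big(k(z)-x+\beta_N(z)\big)\ \text{ on }A_N.$$
The two formulas agree on the overlap.

On $A_N\cap\{|z|\ge r'\}$, the term in parentheses has norm less than $2\delta$ for large $N$. So this part is mapped into $M$, and its circles over $\partial\Sigma$ are mapped into $\Omega$. On the rest of $S'$ we have $k'\to k$ uniformly. This proves the claim.

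**Step 3: cutting $\Delta$ into small holes.** Fix $b\in\widehat S\setminus\overline\Delta$. Cut $\Delta$ by a square grid $\Gamma$ so fine that $h$ maps the closure of each of the finitely many convex cells into a good ball.

The compact set $(\widehat S\setminus\Delta)\cup\Gamma$ has finitely many complementary components, and $h$ is holomorphic in its interior. By the Mergelyan–Bishop theorem [B], $h$ can be approximated uniformly on this set by a map $k$ holomorphic near it. Adding a small constant gives $k(b)=h(b)$.

Remove from each cell a sufficiently large, relatively compact, smoothly bounded convex domain, and let $S$ be what remains of $\widehat S$. Then $k:S\to M$ is a curve, and each of its boundary circles is mapped into a good ball. Apply Step 2 to these circles in turn, with errors so small that the other circles stay in their good balls or in $\Omega$. We obtain a curve through $h(b)$ with boundary in $\Omega$. ∎

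Now let $f:\overline{\mathbb D}{}^2\to M$ be holomorphic and map $(\overline{\mathbb D}\times\{0\})\cup(\mathbb T\times\overline{\mathbb D})$ into $U$. For each $w$, the boundary loop of $f(\cdot,w)$ is contractible in $U$. So this disc extends to a map of $\mathbb P^1$ as in Proposition 3.1, and it lies in $U$. This proves Theorem C(a).

## 4. Discs: proof of Theorem C(b)

We write $\alpha\beta$ for the concatenation of paths and $\alpha^{-1}$ for the reversed path. Give the set of paths $[0,1]\to M$ the Fréchet pseudometric
$$d(\alpha,\beta)=\inf_\phi\max_t\operatorname{dist}\big(\alpha(t),\beta(\phi(t))\big),$$
where $\phi$ runs over the increasing homeomorphisms of $[0,1]$. We identify paths at distance $0$. A path close to a concatenation splits into paths close to the factors.

For $x\in M$, let $\mathcal H_x$ be the closure of the set of boundary loops of discs with centre $x$. It is invariant under cyclic shifts $\alpha\beta\mapsto\beta\alpha$. If it contains a loop in $\Omega$, then $x\in D(\Omega)$.

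If $h$ is holomorphic near a closed Jordan region $\Pi\subset\mathbb C$ and takes the value $x$ at an interior point, then $h|_{\partial\Pi}\in\mathcal H_x$. This follows from the Riemann–Carathéodory theorem and a dilation.

### Two modifications of a boundary loop

**Lemma 4.1.** *If $\alpha\beta\in\mathcal H_x$ and $\sigma$ is a path starting at $\alpha(1)$, then $\alpha\sigma\sigma^{-1}\beta\in\mathcal H_x$.*

*Proof.* By a cyclic shift and approximation, it suffices to show that $(h|_{\mathbb T})\sigma\sigma^{-1}\in\mathcal H_x$ when $h$ is a disc with centre $x$ and $\sigma$ starts at $h(1)$.

Extend $h$ to $\overline{\mathbb D}\cup[1,2]$ by $\sigma$, and lift it to $Z$ by (L1) and (L2). By Mergelyan's theorem, approximate the lift by a polynomial map with the same value at $0$. Restrict this map to the union of $\overline{\mathbb D}$ and a thin strip along $[1,2]$, and compose with $q$. ∎

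**Lemma 4.2.** *Given a disc $f$ and $\varepsilon>0$, there is $\delta>0$ with the following property. Suppose that $\gamma\eta\in\mathcal H_x$ and that $d(\gamma,f\circ\tau)<\delta$ for some loop $\tau$ in $\overline{\mathbb D}$ based at $1$. Then for every $\kappa>0$ there are $\gamma'\eta'\in\mathcal H_x$ and a loop $\tau'$ in $\mathbb T$ based at $1$ such that*
$$d(\gamma',f\circ\tau')<\varepsilon,\qquad d(\eta',\eta)<\kappa .$$

*Proof.* Lift $f$ to a disc $\tilde f$ in $Z$. Choose $\delta_1>0$ so that the closed $4\delta_1$-neighbourhood of $\tilde f(\overline{\mathbb D})$ lies in $O$, and so that $q$ sends points of this neighbourhood at distance at most $4\delta_1$ to points at distance less than $\varepsilon$. Take $\delta$ from (L3), applied to $\tilde f(\overline{\mathbb D})$ and $\delta_1/2$.

By approximation, we may assume that $\gamma\eta$ is the boundary of a disc $h$ with centre $x$. We may also assume that $\gamma=h|_I$, where $I=\{e^{it}:0\le t\le\theta\}$ and $\theta/2\pi\in(0,1)$ is rational. Parametrize $\tau$ by $I$ so that $h$ and $f\circ\tau$ are pointwise $\delta$-close. By (L3) and (L1), $h$ lifts to a disc $\tilde h$ with $|\tilde h-\tilde f\circ\tau|<\delta_1$ on $I$.

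Choose $c\in(0,1)$ such that $|\tilde f(\zeta)-\tilde f(\zeta')|<\delta_1$ whenever $|\zeta-\zeta'|\le1-c$. Put
$$m(z,w)=\frac{w+c\tau(z)}{1+c\overline{\tau(z)}\,w},\qquad z\in I,\ w\in\overline{\mathbb D}.$$
The map $\tilde f(m(z,w))-\tilde f(c\tau(z))$ is continuous, holomorphic in $w$, and zero at $w=0$. Approximate it by polynomials in $w$, and approximate their coefficients on the proper arc $I$ by polynomials in $z$. This gives a polynomial map $Q(z,w)$ that is $\delta_1$-close to it and satisfies $Q(z,0)\equiv0$. Hence
$$|\tilde h(tz)+Q(tz,w)-\tilde f(m(z,w))|<3\delta_1\qquad(z\in I,\ w\in\overline{\mathbb D})\tag{1}$$
for $t=1$. By compactness, (1) holds for all $t\in[1,s]$, for some $s>1$.

On the Jordan region $\Pi=\overline{\mathbb D}\cup\{tz:z\in I,\ 1\le t\le s\}$, define
$$h_N(z)=\tilde h(z)+Q\big(z,(z/s)^N\big),$$
where $N$ is large and $e^{iN\theta}=1$. Then $h_N(0)=\tilde h(0)$ and $h_N\to\tilde h$ uniformly on $\overline{\mathbb D}$. Together with (1), this gives $h_N(\Pi)\subset O$.

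On the outer arc of $\Pi$, the point $h_N(sz)$ is within $3\delta_1$ of $\tilde f(\tau'(z))$, where $\tau'(z)=m(z,z^N)$. This $\tau'$ is a loop in $\mathbb T$ based at $1$.

On the two radial edges we have $\tau(z)=1$ and $w=(tz/s)^N\in[0,1]$, so $m(z,w)\in[c,1]$. There $h_N$ is within $4\delta_1$ of $\tilde f(1)$.

Let $\gamma'$ be $q\circ h_N$ along these three arcs, and let $\eta'$ be $q\circ h_N$ along the rest of $\partial\Pi$. For large $N$ they have the required properties. ∎

### Removable paths

Call a path $\gamma$ *removable* if the following holds. Whenever $x\in M$, $\gamma\eta\in\mathcal H_x$ and $\kappa>0$, there is a loop $\xi\eta'\in\mathcal H_x$ with $\xi$ a path in $\Omega$ and $d(\eta',\eta)<\kappa$.

Let $\mathcal N$ be the interior of the set of removable paths. It has three properties.

* **(N1)** Every path in $\Omega$ belongs to $\mathcal N$.
* **(N2)** If $\gamma_1,\gamma_2\in\mathcal N$ can be concatenated, then $\gamma_1\gamma_2\in\mathcal N$.
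* **(N3)** If $\alpha\sigma\sigma^{-1}\beta\in\mathcal N$, then $\alpha\beta\in\mathcal N$.

Property (N1) is clear.

For (N2), a path near $\gamma_1\gamma_2$ splits into two paths in $\mathcal N$. Replace the first by a path in $\Omega$, with an error so small that the second stays in $\mathcal N$. Then shift cyclically and replace the second, with an error so small that the first replacement stays in $\Omega$.

For (N3), write a path near $\alpha\beta$ as $\alpha'\beta'$. Let $\sigma'$ be a short path from $\alpha'(1)$ to $\alpha(1)$, followed by $\sigma$. Then $\alpha'\sigma'\sigma'^{-1}\beta'$ is removable. By Lemma 4.1, so is $\alpha'\beta'$.

### Construction of $E$

For paths $\alpha,\beta$ starting in $\Omega$, write $\alpha\sim\beta$ if $\alpha(1)=\beta(1)$ and both $\alpha\beta^{-1}$ and $\beta\alpha^{-1}$ belong to $\mathcal N$. This relation is symmetric, and it is transitive by (N2) and (N3). Put
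$$E=\{\alpha:\alpha\sim\alpha\}/\!\sim,\qquad\rho[\alpha]=\alpha(1).$$

Suppose $\alpha\sim\alpha$. Since $\mathcal N$ is open, there is $r_\alpha>0$ such that any two paths at distance less than $r_\alpha$ from $\alpha$ are equivalent, provided they have the same endpoint. Let $B_\alpha$ be the open ball of radius $r_\alpha$ about $\alpha(1)$. Define $s_\alpha:B_\alpha\to E$ by letting $s_\alpha(y)$ be the class of any such path ending at $y$. One such path is $\alpha\sigma$, with $\sigma$ any path in $B_\alpha$ from $\alpha(1)$ to $y$.

Suppose $s_\alpha(y)=s_\beta(y)$, and let $\mu$ be a path in $B_\alpha\cap B_\beta$ from a point $y'$ to $y$. Join the centres of $B_\alpha$ and $B_\beta$ to $y'$ by paths $\sigma$ and $\sigma'$ in the respective balls. Then $\alpha\sigma\mu\sim\beta\sigma'\mu$, and (N3) gives $\alpha\sigma\sim\beta\sigma'$. That is, $s_\alpha(y')=s_\beta(y')$.

So the set where $s_\alpha=s_\beta$ is both open and closed in $B_\alpha\cap B_\beta$. By openness, the sections $s_\alpha$ define a topology in which $\rho$ is a local homeomorphism. By closedness, this topology is Hausdorff. Thus $E$ is a Riemann domain. By (N1), constant paths give a continuous section over $\Omega$.

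We need one more property.

* **(N4)** If a path $\gamma$ has a lift to $E$ from $[\alpha]$ to $[\beta]$, then $\alpha\gamma\beta^{-1}\in\mathcal N$.

By subdivision, (N2) and (N3), we may assume that the lift lies in one chart $s_\chi(B_\chi)$. Then $\alpha\sim\chi\sigma$ and $\beta\sim\chi\sigma\gamma$ for a path $\sigma$ in $B_\chi$. By (N2), $\alpha(\chi\sigma)^{-1}(\chi\sigma)\gamma\beta^{-1}\in\mathcal N$. Now apply (N3).

### The inclusion $\rho(E)\subset D(\Omega)$

Let $\alpha\sim\alpha$ and $x=\alpha(1)$. Lemma 4.1, applied to the constant disc, and a cyclic shift give $\alpha\alpha^{-1}\in\mathcal H_x$. Apply the removability of $\alpha\alpha^{-1}$ with $\eta$ the constant path at $\alpha(0)\in\Omega$. This gives a loop in $\Omega$ that belongs to $\mathcal H_x$. So $x\in D(\Omega)$.

### Lifting discs

Let $f$ be a disc and let $b:\mathbb T\to E$ be a lift of $f|_{\mathbb T}$, with $b(1)=[\alpha]$. We claim that
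$$\alpha\,(f\circ\tau)\,\alpha^{-1}\in\mathcal N\quad\text{for every loop }\tau\text{ in }\overline{\mathbb D}\text{ based at }1.\tag{2}$$

Apply stability to the compact set $b(\mathbb T)$. It gives $\varepsilon>0$ such that, for every loop $\tau'$ in $\mathbb T$ based at $1$, every path within $\varepsilon$ of $f\circ\tau'$ has a lift with both endpoints in $s_\alpha(B_\alpha)$. Take $\delta$ from Lemma 4.2.

A path sufficiently near the one in (2) has the form $\alpha_1\gamma\alpha_2^{-1}$, where $d(\alpha_i,\alpha)<r_\alpha$ and $d(\gamma,f\circ\tau)<\delta$. We must show that it is removable. Suppose $\alpha_1\gamma\alpha_2^{-1}\eta\in\mathcal H_x$. By Lemma 4.2 and cyclic shifts, there is a loop
$$\alpha_1'\gamma'\alpha_2'^{-1}\eta'\in\mathcal H_x$$
with $\eta'$ arbitrarily close to $\eta$, with $d(\alpha_i',\alpha)<r_\alpha$, and with $\gamma'$ within $\varepsilon$ of some $f\circ\tau'$ as above.

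By the choice of $\varepsilon$, the path $\gamma'$ has a lift from $s_\alpha(\gamma'(0))=[\alpha_1']$ to $s_\alpha(\gamma'(1))=[\alpha_2']$. By (N4), $\alpha_1'\gamma'\alpha_2'^{-1}$ can be replaced by a path in $\Omega$, with an arbitrarily small change of $\eta'$. This proves (2).

By (2), the class $\tilde f(\zeta)=[\alpha\,(f\circ\tau)]$, where $\tau$ is any path in $\overline{\mathbb D}$ from $1$ to $\zeta$, is a well-defined point of $E$. Locally $\tilde f$ is one of our sections composed with $f$, so $\tilde f$ is a continuous lift of $f$. It extends $b$ by uniqueness.

### End of the proof

Replace $E$ by the component containing the section over $\Omega$. Every disc with boundary in $\Omega$ lifts to it, so $\rho(E)=D(\Omega)$.

For pseudoconvexity, lift each disc $f(\cdot,w)$ with its given boundary lift. By stability and uniqueness, these lifts are continuous in $w$ and agree with the given lift at $w=0$.

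Finally, an automorphism $g$ of $M$ preserving $\Omega$ induces a homeomorphism of the path space that sends $\mathcal H_x$ to $\mathcal H_{gx}$. It therefore preserves $\mathcal N$, and acts on $E$ by $g[\alpha]=[g\circ\alpha]$. For a continuous action, we have $g\,s_\alpha(y)=s_{g_0\circ\alpha}(gy)$ when $g$ is near $g_0$ and $y$ is near $\alpha(1)$. So the lifted action is continuous. ∎

## 5. Proofs of Theorem A and Corollary D

Let $\pi:Y\to X$ be the line bundle $\mathcal O(-1)|_X$, and identify $X$ with its zero section. Let $\beta:Y\to\widetilde X$ be the tautological surjection.

The manifold $Y$ is admissible. Indeed, consider the pairs $(A,z)$, where $A$ is a rank one linear projection of $\mathbb C^{n+1}$ onto a line belonging to $X$, and $Az=z$. They form a closed complex submanifold of a vector space, and an affine bundle over $Y$.

We use the following known results.

* Every $\omega$-psh function on $X$ extends to an $\omega$-psh function on $\mathbb P^n$ [CGZ, Theorem B].
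* A rationally connected projective manifold $X$ is simply connected, and every $x\in X$ lies on a very free rational curve. Deforming this curve gives a ball $B\ni x$ and a holomorphic family $g_y:\mathbb P^1\to X$, $y\in B$, with $g_y(0)=y$ and with $g_y(\infty)=x_\infty$ independent of $y$. See [D, Chapter 4].

**Proposition 5.1.** *Let $\Omega\subset Y$ be nonempty, open and invariant under fibrewise multiplication by $\mathbb T$. Let $\mathcal C$ be as in Theorem A, with $\Omega$ connected in case 3. Write $\mathcal C(\Omega)$ for the corresponding set $R(\Omega)$, $P(\Omega)$ or $D(\Omega)$ in $Y$. Then there is a psh function $H$ on $\mathbb C^{n+1}$, with $H(tz)=H(z)+\log|t|$, such that*
$$\Omega\subset\{H\circ\beta<0\}\subset\mathcal C(\Omega).$$

*Proof.* Let $W$ be $R(\Omega)$, $P(\Omega)$ or $E$ in cases 1, 2 and 3 respectively. By Theorem C, $\rho:W\to Y$ is pseudoconvex with image $\mathcal C(\Omega)$. For $v\in\Omega$, the disc $w\mapsto wv$ has boundary in $\Omega$, so it has a lift to $W$ extending the section over $\Omega$.

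We claim that the zero section has a lift $\sigma:X\to W$ passing through the centres of all these lifted discs.

*Cases 1 and 2.* We must show that $X\subset W$. Take $x_0\in\pi(\Omega)\subset W$ and any $x\in X$. Both points lie in the image of a holomorphic map $\widehat S\to X$ from a compact connected Riemann surface, with $\widehat S=\mathbb P^1$ in case 2. A small closed disc about a preimage of $x_0$ is mapped into $W$. Proposition 3.1 gives $x\in W$.

*Case 3.* The centres depend continuously on $v$ in the connected set $\Omega$. So they lie in one component $X'$ of $\rho^{-1}(X)$.

Every holomorphic map $g:\mathbb P^1\to X$ lifts to $X'$ through any prescribed point of $X'$ over $g(a)$, for any $a\in\mathbb P^1$. To see this, lift a small closed disc about $a$ by a local section, and lift the complementary disc by Theorem C(b).

Now take $x\in X$ and a family $(g_y)_{y\in B}$ as above. For $e\in X'$ over $x_\infty$, let $\tilde g_{y,e}$ be the lift of $g_y$ with value $e$ at $\infty$. By stability, $y\mapsto\tilde g_{y,e}(0)$ is a continuous section over $B$. Every point of $X'$ over $B$ lies on one of these sections, because the corresponding $g_y$ lifts through it. Two such sections are equal or disjoint. Hence $X'\to X$ is a covering. Since $X$ is simply connected, it is an isomorphism, and its inverse is the required $\sigma$.

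This proves the claim. Apply Lemma 2.1 with $L=Y$ and $j=\mathrm{id}$. It gives a psh function $\ell$ on $Y$ with
$$\Omega\subset\{\ell<0\}\subset\rho(W).$$
By homogeneity, $\ell-\log|\beta|$ defines an $\omega$-psh function on $X$. Extend it to an $\omega$-psh function $u$ on $\mathbb P^n$, taking $u\equiv-\infty$ if $\ell\equiv-\infty$. Put $H(z)=u([z])+\log|z|$ and $H(0)=-\infty$. ∎

We record two consequences of the Poisson–Jensen formula. If $\Phi$ is a curve in $Y$, with $f=\pi\circ\Phi$, $F=\beta\circ\Phi$ and $F(a)\ne0$, then
$$T(f,a)+\log|F(a)|\le\int\log|F|\,d\mu_a.\tag{3}$$
The difference between the two sides is the sum of $g_a$ over the zeros of $F$. If $f$ is any curve in $X$ and $u$ is $\omega$-psh, then
$$u(f(a))\le T(f,a)+\int u\circ f\,d\mu_a.\tag{4}$$

**Proof of Theorem A.** (a) If the curves exist, then $p\in\widehat{S_K}$ by the maximum principle.

Conversely, let $p\in\widehat{S_K}$. Since $\widetilde X$ is algebraic, $p=\beta(v)$ for some $v\in Y$. Put $\Omega=\{\operatorname{dist}(\beta,S_K)<\varepsilon\}\subset Y$. In case 3, replace $\Omega$ by its component containing the connected set $\beta^{-1}(S_K)$.

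The function $H$ of Proposition 5.1 is negative on $S_K$. Polynomial and psh hulls in $\mathbb C^{n+1}$ coincide [H], so $H(p)<0$. Hence $v=\Phi(a)$ for a curve $\Phi$ of class $\mathcal C$ with boundary in $\Omega$. Take $F=\beta\circ\Phi$.

If $X=\mathbb P^n$ and $p\ne0$, choose a function $u$, holomorphic near $\Sigma$, that vanishes only at $a$. The image of $-F/u$ on $\Sigma\setminus\{a\}$ has measure zero in $\mathbb C^{n+1}$. For a small vector $c$ outside it, $F+uc$ is a curve as required that omits $0$.

(b) Denote the right side by $J$. If $J<\infty$, apply (4) to $u([z])=\frac1d\log|Q(z)|-\log|z|$, where $Q$ is homogeneous of degree $d$, and let $V$ shrink to $K$. This gives $u(x)\le J+\max_Ku$. So $\log C_K(x)\le J$.

If $C_K(x)<\infty$, choose $p\in\widehat{S_K}$ over $x$ with $|p|=1/C_K(x)$. By (3), the curves constructed in (a) satisfy
$$T(f,a)\le\log C_K(x)+\log(1+\varepsilon).$$
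For small $\varepsilon$, the set $f(\partial\Sigma)$ lies in any given $V$. So $J\le\log C_K(x)$. ∎

**Proof of Corollary D.** (a) Let $\psi$ denote the infimum. Every psh function on $P(\Omega)$ that is at most $\varphi$ on $\Omega$ is at most $\psi$. So it suffices to find one such function that is at least $\psi$.

In the admissible manifold $M\times\mathbb C$, put
$$\Omega'=\{(x,t)\in\Omega\times\mathbb C:\ \log|t|+\varphi(x)<0\}.$$
The set $P(\Omega')$ projects onto $P(\Omega)$ and is balanced in $t$. By Theorem C(a) and Lemma 2.1, it equals $\{\log|t|+u(x)<0\}$ for a psh function $u$ on $P(\Omega)$. It contains $\Omega'$, so $u\le\varphi$ on $\Omega$.

If $t\neq0$ and $\log|t|<-u(x)$, there is a planar curve $(f,g)$ with boundary in $\Omega'$ and $(f,g)(a)=(x,t)$. Then
$$\int\varphi\circ f\,d\mu_a\le-\int\log|g|\,d\mu_a\le-\log|t|.$$
Hence $\psi\le u$.

(b) Again let $\psi$ denote the infimum. By (4), every $\omega$-psh function that is at most $\varphi$ on $V$ is at most $\psi$. Apply Proposition 5.1 to
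$$\Omega=\{v\in\pi^{-1}(V):\ \log|\beta(v)|+\varphi(\pi v)<0\},$$
which is connected if $V$ is. The $\omega$-psh function $u([z])=H(z)-\log|z|$ is at most $\varphi$ on $V$.

Every nonzero $v$ over $x$ with $\log|\beta(v)|<-u(x)$ lies on a curve of class $\mathcal C$ with boundary in $\Omega$. By (3), $\psi(x)\le-\log|\beta(v)|$. Hence $\psi\le u$. ∎

**Remark 5.2.** Discs do not suffice for disconnected $K$, as noted in [DF1]. For instance, let $S_K\subset\mathbb C^2$ be the union of the tori with radii $(r,s)$ and $(s,r)$, where $0<r<s$ and $r^2+s^2=1$. The point $(\sqrt{rs},\sqrt{rs})$ lies on an annulus in $\{z_0z_1=rs\}$ with boundary in $S_K$. It lies in the hull of neither torus, while the boundary of a disc near $S_K$ stays near a single torus.

Planar curves do not suffice for general $X$. Let $X$ be an elliptic curve, and let $K\subset V$ be small concentric Euclidean discs, with $K$ closed and $V$ open. Applying (4) to the curve $X\setminus\operatorname{int}K$ shows that $C_K<\infty$ on all of $X$. A planar curve in $X$ with boundary in $V$ lifts to the universal cover $\mathbb C$, since its boundary loops are contractible. By the argument principle it stays in $V$.

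## 6. Proof of Theorem B

The next lemma is a version of H. Cartan's classical argument for circular domains.

**Lemma 6.1.** *Assume condition 1 of Theorem B. Let $\rho:W\to\mathbb C^n$ be a connected pseudoconvex Riemann domain to which the action of $G$ lifts continuously, and suppose $0\in\rho(W)$. Then $\rho(W)$ contains the polynomial hull of each of its compact subsets.*

*Proof.* Choose $e\in\rho^{-1}(0)$. Since $G$ is connected and the fibre is discrete, $G$ fixes $e$.

Let $V\subset\mathcal O(W)$ be a finite-dimensional $G$-invariant subspace. For each $k$, taking the Taylor term of degree $k$ at $e$ defines an element of $\operatorname{Hom}_G(V,\mathbb C[z])$. By Hilbert's finiteness theorem, this space is a finitely generated module over $\mathbb C[z]^G=\mathbb C$. So the Taylor terms vanish for large $k$. By the identity theorem, $V$ consists of polynomials in $\rho$.

By the Peter–Weyl theorem, the union of such subspaces $V$ is dense in $\mathcal O(W)$. Since $W$ is Stein, holomorphic functions separate its points, so $\rho$ is injective. Therefore $\rho(W)$ is a Runge domain of holomorphy. Such a domain contains the polynomial hulls of its compact subsets [H, Theorem 2.7.3]. ∎

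**Condition 1 implies 2 and 3.** The maximum principle gives $\bigcap R(\Omega)\subset\widehat K$. For the reverse inclusions, let $\Omega$ be the $\varepsilon$-neighbourhood of $K$. It is $G$-invariant, and it is connected if $K$ is.

Let $y\in\Omega$. There are no nonconstant invariants, so the Hilbert–Mumford criterion [MFK] gives an algebraic one-parameter subgroup $\lambda:\mathbb C^*\to G^{\mathbb C}$ with $\lambda(\zeta)y\to0$ as $\zeta\to0$.

We may assume $\lambda(\mathbb T)\subset G$. Indeed, some conjugate of $\lambda(\mathbb T)$ lies in $G$. We have $G^{\mathbb C}=GP_\lambda$, where $P_\lambda$ is the parabolic subgroup of $\lambda$, so the conjugating element can be taken in $P_\lambda$. Such a conjugation preserves the limit $0$.

Thus $\zeta\mapsto\lambda(\zeta)y$ is a disc through $y$ and $0$ with boundary in $\Omega$. It follows that $\Omega$ lies in the component of $P(\Omega)$ containing $0$. This component is $G$-invariant, and it is pseudoconvex by Theorem C(a). Lemma 6.1 gives $\widehat K\subset P(\Omega)$.

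If $K$ is connected, apply Lemma 6.1 to the domain $E$ of Theorem C(b). This gives $\widehat K\subset\rho(E)=D(\Omega)$.

**Each of 2 and 3 implies 4.** This follows from $D(\Omega)\subset P(\Omega)\subset R(\Omega)$ and the maximum principle.

**Condition 4 implies 1.** Suppose that nonconstant invariants exist. Let $Q$ be a nonzero homogeneous invariant of least positive degree $d$.

The polynomial $Q$ is not a proper power. Otherwise $G$ would multiply a root of $Q$ by roots of unity, and so would fix that root by connectedness, contradicting the minimality of $d$. By the irreducibility criterion for binomials, $t^d-Q(z)$ is irreducible. Hence $Q-1$ is irreducible, and the smooth hypersurface $\{Q=1\}$ is connected. By radial projection,
$$A=\{u\in\mathbb C^n:\ |u|=1,\ Q(u)>0\}$$
is a connected $G$-invariant manifold.

Choose $z_0$ with $Q(z_0)=1$, and choose $r_0>|z_0|$. The compact set $\{u\in A:Q(u)\ge(r_0+2\pi)^{-d}\}$ lies in a compact connected set $A_0\subset A$. Replacing $A_0$ by $GA_0$, we may assume that it is invariant. Put
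$$K=\{re^{ir/d}u:\ r_0\le r\le r_0+2\pi,\ u\in A_0\}.$$
This set is compact, connected and $G$-invariant.

For each $r\in[r_0,r_0+2\pi]$, the set $K$ contains $\{Q=e^{ir},\ |z|=r\}$. Since $n\ge2$, the maximum principle on the hypersurface $\{Q=e^{ir}\}$ shows that $\widehat K$ contains $\{Q=e^{ir},\ |z|\le r\}$. So $\widehat K$ contains the circle $\mathbb Tz_0$, and therefore $0\in\widehat K$.

On the other hand, $K$ lies in the open set
$$\Omega=\{z:\ \operatorname{Re}\big(e^{-i|z|}Q(z)\big)>0\},$$
on which $Q$ has a continuous logarithm. If $f$ is any curve with boundary in $\Omega$, then $Q\circ f$ has no zeros, by the argument principle. Hence $0\notin R(\Omega)$, and condition 4 fails. ∎
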